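# Recognising Cayley graphs of almost all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of deciding whether a graph on $n$ vertices is a Cayley graph of some group, and obtain results of two kinds.

1. For all $n$ outside a set of density zero, the regular subgroups of any permutation group of degree $n$ can be found, up to conjugacy, in polynomial time. For these orders, Cayley graph recognition therefore reduces in polynomial time to graph isomorphism. It takes quasipolynomial time in general, and polynomial time for graphs of bounded valency.
2. For every $n$, the problem can be solved in time $2^{O(\sqrt n\log n)}$.

Some orders have to be excluded from the first result: we construct connected graphs of valency $5$ which are Cayley graphs of $n^{\Omega(\log n)}$ non-isomorphic groups.

## 1. Introduction

Let $R$ be a finite group and $S$ an inverse-closed subset of $R\setminus\{1\}$. The *Cayley graph* $\mathrm{Cay}(R,S)$ has vertex set $R$, with $g$ joined to $gs$ for each $s\in S$. A *Cayley representation* of a graph $X$ is an isomorphism from $X$ to a Cayley graph. Sabidussi [24] showed that $X$ has one precisely when $\mathrm{Aut}(X)$ has a regular subgroup. Babai [2] showed that the representations, taken up to group isomorphisms between the resulting Cayley graphs, correspond to the conjugacy classes of regular subgroups.

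**Question 1.** How quickly can one decide whether a given graph is a Cayley graph, and find its Cayley representations?

This question is discussed in [12, 22, 23]. Unlike vertex-transitivity, the property is not decided simply by computing the automorphism group, since one must still search a group which may be exponentially large.

Polynomial-time algorithms are known in special cases. Evdokimov and Ponomarenko [10] treated cyclic groups, and Muzychuk and Ponomarenko [21] found the regular cyclic subgroups of an arbitrary permutation group. Nedela and Ponomarenko [22] treated abelian groups of order $4p$, and Ryabov [23] the groups $C_p\times C_{p^k}$ with $p\le3$. There are also algorithms for planar graphs [12], for central Cayley graphs of almost simple groups [13], and for graphs whose edges are already labelled by generators [4]. When neither the group nor the graph is restricted, we know of no earlier bound better than the $2^{O(n)}$ obtained by trying all connection sets.

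Part I deals with all groups and all graphs, for almost all orders.

**Theorem 1.1.** There is a set $\mathcal G$ of positive integers, containing all but $O(x/(\log x)^{1/14})$ of the integers up to $x$, with the following property. Given generators of a permutation group $A$ of degree $n\in\mathcal G$, one can compute in polynomial time a list of regular subgroups of $A$ which meets every conjugacy class of regular subgroups.

**Corollary 1.2.** For graphs of order in $\mathcal G$, Question 1 reduces in polynomial time to graph isomorphism. It can be solved in quasipolynomial time, and in polynomial time if the valency is bounded.

Part II places no condition on the order.

**Theorem 1.3.** For every graph on $n$ vertices, Question 1 can be solved in time $2^{O(\sqrt n\log n)}$.

**Theorem 1.4.** For infinitely many $n$, there is a connected graph of order $n$ and valency $5$ which is a Cayley graph of at least $n^{(1/25-o(1))\log n}$ pairwise non-isomorphic groups.

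Thus Theorem 1.1 cannot extend to all degrees, even for automorphism groups of graphs of bounded valency. Theorem 1.4 is best possible apart from the constant, since there are only $n^{O(d\log n)}$ groups of order $n$ with $d$ generators [17].

Our results do not determine the worst-case complexity of the decision problem on the exceptional orders. We leave this as a question.

**Question 2.** Can Cayley graphs of every order $n$ be recognised in time $2^{n^{o(1)}}$?

## 2. Preliminaries

Groups and graphs are finite, algorithms are deterministic, and logarithms are to base $2$. We write $n_p$ for the $p$-part of $n$, and $\lambda(n)$ for the number of prime factors of $n$ counted with multiplicity. A group of order $n$ can be generated by $\lambda(n)$ elements.

Abstract groups are given by multiplication tables, and permutation groups by generators. We use the standard polynomial-time algorithms for blocks, kernels, homomorphisms and chief series in permutation groups and their quotients [14, 25].

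The next three theorems depend on the Classification of Finite Simple Groups (CFSG).

**Theorem 2.1** (Arvind, Cameron, Ma and Maslova [1]). The multiplication tables of all groups of order $n$ can be listed in time $2^{O(\log^3n)}$.

*Remark.* Once the simple groups have been constructed, as in [1], this also follows by induction from the bound $2^{O(\log^3n)}$ on the number of groups [20]. Let $N$ be a minimal normal subgroup of the group sought, and let $Q$ be the quotient.

If $N$ is non-abelian, the group embeds in $\mathrm{Aut}(N)\times Q$, and we try all sets of at most $\log n$ generators. If $N$ is abelian, we try every action of $Q$ on $N$ and list $H^2(Q,N)$ by linear algebra. There are $2^{O(\log^3n)}$ classes, because a class is determined by a group of order $n$, an embedding of $N$ and a surjection to $Q$. Repetitions are removed by trying all images of a generating set.

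Call a primitive group $P$ of degree $b$ *generic* if one of the following holds:

- $P$ is $A_b$ or $S_b$;
- $b$ is prime and $P\le\mathrm{AGL}_1(b)$;
- $b=p+1$ with $p$ prime, and $P$ is $\mathrm{PSL}_2(p)$ or $\mathrm{PGL}_2(p)$ acting on the projective line.

Cameron, Neumann and Teague counted the degrees of primitive groups other than $A_b$ and $S_b$. Their main term comes from the last two families, and we need their estimate for the remaining groups.

**Theorem 2.2** ([5]). Only $O(\sqrt x)$ integers up to $x$ are degrees of non-generic primitive groups.

**Theorem 2.3** (Kozma and Lev [16]). Every group $R$ has a subset $Y$ with $YY=R$ and $|Y|\le(4/\sqrt3)\sqrt{|R|}$.

We also use Scott's lemma: a subdirect product of copies of a non-abelian simple group is a direct product of full diagonal subgroups, whose supports partition the copies.

# Part I. Almost all orders

## 3. Good orders

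The running time of our algorithm is governed by an arithmetic parameter.

**Definition.** Let $z\ge6$. A positive integer $n$ is *$z$-good* if the following hold.

- (G1) $\lambda(n)\le z$, and every prime power $p^j$ dividing $n$ with $j\ge2$ is at most $z$.
- (G2) $(q-1)_p\le z$ for all primes $p,q$ dividing $n$.
- (G3) Every divisor of $n$ which is a product of orders of non-abelian simple groups is at most $z$.
- (G4) Every divisor of $n$ which is the degree of a non-generic primitive group is at most $z$.

These conditions become weaker as $z$ increases. The main result of this part is as follows.

**Theorem 3.1.** Given $z$ and a permutation group $A$ of $z$-good degree $n$, one can compute in time $2^{O(z^7)}n^{O(1)}$ a list of regular subgroups of $A$ which meets every conjugacy class of regular subgroups. The list has at most $2^{O(z^7)}n^6$ members.

The exponent of $n$ does not depend on $z$. This matters because $z$ must tend to infinity if we are to cover a set of density one.

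**Related work.** The groups of a typical order were studied by Erdős and Pálfy [9], and Dietrich and Wilson [7] used their structure to test group isomorphism quickly for most orders. Lemma 4.2(a) below is a result of that kind. Lifting through a normal series by means of first cohomology is a standard technique; see, for example, [6]. Our task is to bound the number of partial solutions that it produces.

We first show that most integers are good.

**Lemma 3.2.** If $x$ is large and $z\ge(\log\log x)^4$, then all but $O(xz^{-1/2})$ of the integers up to $x$ are $z$-good.

*Proof.* Suppose that a set $\mathcal E$ has $O(\sqrt y)$ members up to $y$, for every $y$. By partial summation, the reciprocals of its members exceeding $z$ have sum $O(z^{-1/2})$. So only $O(xz^{-1/2})$ integers up to $x$ have a divisor in $\mathcal E$ exceeding $z$. This deals with the second part of (G1) and, by Theorem 2.2, with (G4).

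Since $\sum_{n\le x}\lambda(n)=O(x\log\log x)$, the first part of (G1) fails for $O(xz^{-3/4})$ integers.

For (G2), let $k_p$ be the least power of $p$ exceeding $z$. The Brun–Titchmarsh inequality gives, uniformly in $k$,
$$\sum_{q\le x,\ q\equiv1\ (\mathrm{mod}\ k)}\frac1q=O\Big(\frac{\log\log x}{\varphi(k)}\Big),$$
where $q$ runs over primes. As $\varphi(k_p)\ge\max(z,p)/2$, the number of failures is at most
$$\sum_p\ \sum_{q\le x,\ q\equiv1\ (\mathrm{mod}\ k_p)}\frac{x}{pq}=O\Big(x\log\log x\cdot\frac{\log z}{z}\Big)=O(xz^{-1/2}).$$

Finally, by CFSG there are $O(y^{1/3})$ non-abelian simple groups $T$ of order at most $y$, so $\sum_T|T|^{-1/2}$ converges. If $\nu$ runs over products of their orders, then
$$\sum_{\nu>z}\frac1\nu\le z^{-1/2}\prod_T\big(1-|T|^{-1/2}\big)^{-1}=O(z^{-1/2}).$$
This deals with (G3). ∎

## 4. Groups of good order

Let $\nu(R)$ be the product of the orders of the non-abelian composition factors of $R$.

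**Lemma 4.1.** For every prime $p$, a group $R$ has a $p'$-subgroup of index at most $|R|_p\,\nu(R)$.

*Proof.* We use induction on $|R|$. Let $N$ be a minimal normal subgroup.

If $N$ is abelian, take the preimage of a suitable subgroup of $R/N$. This works if $p\nmid|N|$. Otherwise take a complement to $N$ in the preimage, using the Schur–Zassenhaus theorem.

If $N$ is non-abelian, let $M$ be the normaliser in $R$ of a non-trivial Sylow subgroup of $N$. Then $M<R$, and $R=NM$ by the Frattini argument. Hence $|R:M|=|N:N\cap M|$ and $\nu(M)\le\nu(R/N)\,|N\cap M|$. By induction, $M$ has a $p'$-subgroup whose index in $R$ is at most
$$|R:M|\,|M|_p\,\nu(M)\le|R|_p\,|N|\,\nu(R/N)=|R|_p\,\nu(R).\qquad∎$$

For the rest of Part I, put $\sigma=2^zz^{z^2}$.

**Lemma 4.2.** Let $n$ be $z$-good and let $R$ be a group of order $n$.

(a) For each prime $p>z$ dividing $n$, the Sylow $p$-subgroup of $R$ is normal and has order $p$.

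(b) For each prime $p\le z$, there is a $p'$-subgroup of index at most $z^2$ in $R$.

(c) Each subgroup $R_1\le R$ has at most $\sigma$ conjugacy classes of subgroups. Representatives can be listed in time $(\sigma n)^{O(1)}$.

(d) A list of $2^{O(z^7)}$ groups including every group of order $n$ can be computed in time $2^{O(z^7)}n^{O(1)}$.

*Proof.* (a) By (G1), $p^2\nmid n$. Let $g$ have order $p$, and let $N$ be a chief factor of $R$. If $|N|\le z$, then $g$ acts trivially on $N$, since $p>|N|$. Otherwise (G1) and (G3) show that $|N|$ is a prime $q$. Then $p\nmid q-1$ by (G2), and again $g$ acts trivially. So $g$ centralises every chief factor, and therefore lies in the Fitting subgroup.

(b) We have $n_p\le z$ by (G1) and $\nu(R)\le z$ by (G3). Apply Lemma 4.1.

(c) The subgroups in (a) generate a cyclic normal Hall subgroup $C$ of squarefree order. Its index $a$ is at most $z^z$. The group $C$ has at most $2^z$ subgroups, all normal in $R$, and $R/C$ has at most $a^z$ subgroups.

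Let $U\le R_1$. Modulo $U\cap C$, the group $U$ is a complement to $C\cap R_1$ in $UC\cap R_1$. By the Schur–Zassenhaus theorem, $U\cap C$ and $UC$ therefore determine $U$ up to conjugacy in $R_1$. This gives the bound. To list representatives, start with the trivial subgroup and repeatedly adjoin one element to a subgroup already found, discarding conjugates.

(d) We have $R=C\rtimes H$ with $|H|=a$. List the groups $H$ by Theorem 2.1, in time $2^{O(z^3\log^3z)}$. The group $\mathrm{Aut}(C)$ is a product of at most $z$ cyclic groups, so at most $a^z$ of its elements have order dividing $a$. Since $H$ has at most $z$ generators, there are at most $a^{z^2}$ actions to try. ∎

## 5. The layers of a transitive group

Let $A$ be transitive of $z$-good degree $n$. Choose a maximal chain of block systems $\Sigma_0,\Sigma_1,\dots,\Sigma_t$, each refining the previous one. Here $\Sigma_0$ has one block and $\Sigma_t$ consists of singletons. Put $b_j=|\Sigma_j|/|\Sigma_{j-1}|$. Then
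$$b_1b_2\cdots b_t=n,\qquad t\le z.$$
Let $M_j$ be the kernel of $A$ on $\Sigma_j$.

Fix a *level* $j$, and write $\Sigma=\Sigma_{j-1}$ and $b=b_j$. For $B\in\Sigma$, the stabiliser of $B$ induces a primitive group $P^B$ of degree $b$ on the blocks of $\Sigma_j$ inside $B$. By (G4), either $b\le z$ or $P^B$ is generic.

Choose a chief series
$$1=P^B_0<P^B_1<\dots<P^B_u=P^B$$
for one block, and transport it to the other blocks by elements of $A$. The result does not depend on the elements used, because the terms are normal. Let $M_{j,i}$ consist of those elements of $M_{j-1}$ which induce an element of $P_i^B$ on every $B\in\Sigma$. These subgroups are normal in $A$, with $M_{j,0}=M_j$ and $M_{j,u}=M_{j-1}$.

We call $K=M_{j,i}/M_{j,i-1}$ a *layer*. There is an $A$-equivariant embedding
$$K\le\prod_{B\in\Sigma}V^B,\qquad V^B=P^B_i/P^B_{i-1}.$$
The projection of $K$ to $V^B$ is normal in $P^B/P^B_{i-1}$. So either $K$ is trivial, in which case we omit it, or $K$ projects onto every $V^B$.

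The layers of all levels are the factors of a normal series of $A$. We shall construct homomorphisms to $A$ by descending this series.

## 6. Lifting through a layer

Fix a group $R$ of order $n$. A *regular embedding* is a homomorphism $R\to A$ with transitive, and hence regular, image.

Keep the notation of Section 5, and put $E=A/M_{j,i-1}$. Throughout this section, $\bar\rho:R\to E/K$ is a homomorphism under which $R$ is transitive on $\Sigma$. A *lift* is a homomorphism $R\to E$ which reduces to $\bar\rho$. For $g\in R$, fix a preimage $s(g)\in E$ of $\bar\rho(g)$, with $s(1)=1$.

### 6.1. Abelian layers

Suppose that $V=V^B$ is an elementary abelian $p$-group. Then $K$ is an $R$-module. The requirement that $g\mapsto s(g)k(g)$ be a homomorphism is a system of linear equations over $\mathbb F_p$ in the unknowns $k(g)\in K$. If it is soluble, the $K$-conjugacy classes of lifts are in bijection with $H^1(R,K)$. Representatives can be listed by linear algebra.

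The module $K$ may have dimension comparable with $n$. Transitivity nevertheless keeps its cohomology small.

**Lemma 6.1.**

(a) If $p\nmid n$, then $H^1(R,K)=0$.

(b) If $p\le z$, then $|H^1(R,K)|\le|V|^{z^2}$.

(c) If $p>z$ and $p\mid n$, then $b=p$, the group $V$ is the socle of $P^B$, and $|H^1(R,K)|\le b$.

*Proof.* Part (a) holds because $|R|$ and $|K|$ are coprime. For the other parts, let $\pi:K\to V$ be the projection.

(b) Let $F$ be the module of all functions $f:R\to V$, with action $f^h(g)=f(hg)$. The map sending $k$ to the function $g\mapsto\pi(k^g)$ is an $R$-homomorphism $K\to F$. It is injective because $R$ is transitive on $\Sigma$.

Since $F$ is coinduced from the trivial subgroup, $H^1(R,F)=0$. Hence $H^1(R,K)$ is a quotient of the fixed space $(F/K)^R$. Take a $p'$-subgroup $Q$ as in Lemma 4.2(b). Averaging over $Q$ shows that $F^Q$ maps onto $(F/K)^Q$. Thus
$$|H^1(R,K)|\le|(F/K)^Q|\le|F^Q|=|V|^{|R:Q|}\le|V|^{z^2}.$$

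(c) As $p$ divides $|P^B|$, we have $b>z$, so $P^B$ is generic. In the alternating and projective cases, any abelian chief factor has order $2$. Hence $b$ is a prime dividing $n$, and $P^B\le\mathrm{AGL}_1(b)$. By (G2), $p\nmid b-1$. So $p=b$ and $V$ is the socle.

Let $C_p$ be the Sylow $p$-subgroup of $R$, which is normal of order $p$. The stabiliser in $R$ of a block has order $n/|\Sigma|$, a multiple of $p$. Therefore $C_p$ fixes every block of $\Sigma$. It then acts trivially on each $V^B$, and so on $K$.

Restriction to $C_p$ now embeds $H^1(R,K)$ in the group of $R$-equivariant homomorphisms $C_p\to K$. By transitivity, such a homomorphism is determined by its composite with $\pi$. There are at most $p$ of these. ∎

### 6.2. Non-abelian layers

Suppose that $V^B\cong T^k$, with $T$ non-abelian simple. By Scott's lemma, $K=T_1\times\dots\times T_e$, where each $T_c\cong T$ and the supports partition the simple factors of $\prod_BV^B$.

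Through $\bar\rho$, the group $R$ permutes $T_1,\dots,T_e$. There are at most $k$ orbits, since $R$ is transitive on $\Sigma$. Choose a representative $T_a$ of each orbit, and let $R_a$ be its stabiliser. A lift induces, by conjugation, homomorphisms
$$\theta_a:R_a\to\mathrm{Aut}(T_a).$$

For each $T_c$ in the orbit of $T_a$, choose $u_c\in R$ taking $T_a$ to $T_c$, with $u_a=1$. Call a lift $\rho$ *normalised* if $x^{\rho(u_c)}=x^{s(u_c)}$ for all such $a,c$ and all $x\in T_a$. The following is an explicit form of the non-abelian Shapiro lemma.

**Lemma 6.2.**

(a) Let $\rho$ be a lift, and choose $w_a\in T_a$ for each representative. Then $\rho$ is $K$-conjugate to a normalised lift which induces the conjugate of $\theta_a$ by $w_a$ for every $a$.

(b) A normalised lift is determined by the maps $\theta_a$.

*Proof.* (a) For $c\ne a$ in the orbit of $a$, write $w_a^{-1}\rho(u_c)=s(u_c)y$ with $y\in K$. Let $w_c$ be the inverse of the $T_c$-component of $y$. Put $w=w_1\cdots w_e$. For $x\in T_a$,
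$$x^{w^{-1}\rho(u_c)w}=x^{w_a^{-1}\rho(u_c)w_c}=x^{s(u_c)}.$$
So $\rho^w$ is normalised, and it induces the stated maps.

(b) Let $g\in R$ take $T_c$ to $T_d$, both in the orbit of $T_a$. Then $u_cg=ru_d$ with $r\in R_a$. For $x\in T_a$ we obtain
$$\big(x^{s(u_c)}\big)^{\rho(g)}=\big(x^{\theta_a(r)}\big)^{s(u_d)}.\tag{1}$$
This determines the action of $\rho(g)$ on $K$. Since $Z(K)=1$, at most one element of $s(g)K$ has this action. ∎

Given candidates for the $\theta_a$, we use (1) to construct $\rho(g)$ one factor at a time, and then test whether $\rho$ is a homomorphism. The only further operation needed is to find the element of $T$, if any, which induces a given automorphism.

If $b\le z$ or $T=\mathrm{PSL}_2(b-1)$, then $|T|\le\max(z^z,n^3)$, and we search through $T$. Otherwise $T=A_b$, and projection to a block gives its natural action. We then find a conjugating permutation by trying the $b$ images of one point.

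**Lemma 6.3.** In time $2^{O(z^7)}n^{O(1)}$ we can compute a set of lifts which contains a $K$-conjugate of every lift arising from a regular embedding. Its size is at most $|V^B|^z$ if $b\le z$, and at most $2\sigma b^6$ if $b>z$.

*Proof.* By Lemma 6.2, it suffices to list the possible $\theta_a$ up to conjugacy by $T_a$.

Suppose that $b\le z$. Each $R_a$ has at most $z$ generators. For a generator $r$, the automorphism $\theta_a(r)$ is conjugation by $s(r)y$ for some $y\in T_a$. There are at most $k$ representatives, so at most $|T|^{kz}=|V^B|^z$ choices.

Now let $b>z$. Then $P^B$ is generic and $V^B$ is its simple socle. So $k=1$, and there is one representative, say $T_1$.

Suppose that $T=A_b$. As $b\ge7$, projection to a block $B$ in the support of $T_1$ identifies $\mathrm{Aut}(T_1)$ with $S_b$. The stabiliser $H$ of $B$ in $R$ lies in $R_1$, and the restriction of $\theta_1$ to $H$ is its action on the $b$ blocks inside $B$. If the lift arises from a regular embedding, this action is transitive. So $\theta_1$ is a transitive representation of $R_1$. By Lemma 4.2(c), there are at most $\sigma$ of these up to conjugacy in $S_b$, and hence at most $2\sigma$ up to conjugacy in $A_b$. We obtain them as coset actions and their conjugates by a transposition.

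Finally, suppose that $T=\mathrm{PSL}_2(p)$ with $p=b-1$ prime. Then $\mathrm{Aut}(T)=\mathrm{PGL}_2(p)$ has order less than $b^3$. By Dickson's classification, each of its subgroups is generated by two elements. There are at most $\sigma$ possibilities for $\ker\theta_1$. For each one whose quotient is $2$-generated, fix two generators and try all their images. This gives at most $\sigma b^6$ candidates. ∎

## 7. The algorithm

*Proof of Theorem 3.1.* We may assume that $A$ is transitive. Construct the series of Section 5. For each group $R$ given by Lemma 4.2(d), proceed as follows.

1. Start with a list containing the homomorphism $R\to A/A$.
2. Take the layers in descending order. At each layer, discard those $\bar\rho$ on the list which are intransitive on $\Sigma$. Replace each remaining $\bar\rho$ by the lifts given by Section 6.1 or Lemma 6.3.
3. After the last layer, output the images which are transitive.

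At each stage, every regular embedding of $R$ has an $A$-conjugate whose reduction is on the list. This is clear initially. The reduction of a regular embedding is never discarded, and conjugation by an element of $K$ is induced by an element of $A$. So the property is preserved by step 2, and the output meets every conjugacy class.

It remains to bound the length of the list. Consider one level, of degree $b$.

If $b\le z$, then $|P^B|\le z^z$, so there are at most $z^2$ layers. Each has $|V^B|\le z^z$, and involves only primes at most $z$. By Lemmas 6.1 and 6.3, each multiplies the length by at most $z^{z^3}$.

If $b>z$, the socle layer multiplies the length by at most $2\sigma b^6$. Every other layer has $|V^B|=p$ for a prime $p$, where $p=2$, or $b$ is prime and $p\mid b-1$. Those with $p\nmid n$ do not increase the length. By (G1) and (G2), there are at most $z\log z$ others, and they all have $p\le z$. Each of them contributes a factor of at most $z^{z^2}$.

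Thus a level contributes at most $2\sigma z^{z^5}b^6$. There are at most $z$ levels and their degrees have product $n$. So the length never exceeds
$$\big(2\sigma z^{z^5}\big)^z\,n^6=2^{O(z^7)}n^6.$$
Processing one member at one layer takes time $2^{O(z^7)}n^{O(1)}$, and there are $2^{O(z^7)}$ groups $R$. ∎

*Proof of Theorem 1.1.* Let $\mathcal G$ consist of the $n$ which are $z$-good for $z=\max(6,(\log n)^{1/7})$. For these $n$, the bound in Theorem 3.1 is polynomial. Lemma 3.2, with $z=(\frac12\log x)^{1/7}$, shows that only $O(x/(\log x)^{1/14})$ integers between $\sqrt x$ and $x$ lie outside $\mathcal G$. ∎

*Proof of Corollary 1.2.* Finding generators of $\mathrm{Aut}(X)$ reduces in polynomial time to graph isomorphism [19]. It takes quasipolynomial time in general [3], and polynomial time for bounded valency [18]. Now apply Theorem 1.1. ∎

*Remark.* If only a quasipolynomial bound is wanted, we may take $z$ to be any fixed power of $\log n$. For each constant $c$, this covers all but $O(x/(\log x)^c)$ of the orders up to $x$.

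# Part II. Arbitrary orders

## 8. A subexponential algorithm in the general case

Part I made no use of the fact that $A$ is the automorphism group of a graph. An arbitrary permutation group can have exponentially many classes of regular subgroups, measured in a power of the degree [11].

For graphs there is a further tool: a connection set can be read off from the images of only $O(\sqrt n)$ group elements. The idea is close to the sampling argument of Katz and Trevisan [15] for locally decodable codes. It applies equally to semiregular groups, and Theorem 1.3 is the case $m=1$ of the following result.

**Theorem 8.1.** Let $X$ be a graph on $n$ vertices, and let $m\mid n$. In time $2^{O(\sqrt{mn}\log n)}$, one can compute a list of semiregular subgroups of $\mathrm{Aut}(X)$ with $m$ orbits which meets every conjugacy class of such subgroups.

*Proof.* List the groups $R$ of order $n/m$ by Theorem 2.1. For each $R$, find by exhaustive search a set $Y$ as in Theorem 2.3, and put $D=Y\cup Y^{-1}$. Then $|D|\le5\sqrt{n/m}$. For every $s\in R$, fix $d_s,d'_s\in D$ with $d_s^{-1}d'_s=s$.

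Write $[m]=\{1,\dots,m\}$. For each map $\psi:D\times[m]\to V(X)$, form the digraph $X_\psi$ on $R\times[m]$ by the rule
$$(g,i)\to(gs,j)\quad\Longleftrightarrow\quad\psi(d_s,i)\text{ is adjacent to }\psi(d'_s,j).$$
Left multiplication makes $R$ a semiregular group of automorphisms of $X_\psi$. Use Babai's algorithm [3] to look for an isomorphism $f:X_\psi\to X$, regarding $X$ as a symmetric digraph. If one is found, transport the action of $R$ along $f$ and output the resulting subgroup. There are at most $n^{5\sqrt{mn}}$ maps $\psi$, so the running time is as claimed.

Now suppose that $R$ acts semiregularly on $X$ with $m$ orbits. Choosing orbit representatives gives an equivariant bijection $\phi:R\times[m]\to V(X)$. Whether $\phi(g,i)$ is adjacent to $\phi(gs,j)$ does not depend on $g$. So, if $\psi$ is the restriction of $\phi$, then $\phi$ is an isomorphism $X_\psi\to X$.

For this $\psi$ the algorithm finds some isomorphism $f$. The automorphism $f\phi^{-1}$ of $X$ conjugates the given subgroup to the one which is output. ∎

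In particular, one can decide within the same time whether $X$ is a regular cover of a given graph on $m$ vertices, the problem studied in [12]. It suffices to compare that graph with the quotient of $X$ by each subgroup on the list.

## 9. Many groups with one Cayley graph

*Proof of Theorem 1.4.* Fix $m\ge2$. Let $U$ and $W$ be vector spaces over $\mathbb F_2$, with bases $(e_i)_{i\in\mathbb Z_{4m}}$ and $(w_k)_{k\in\mathbb Z_m}$. Let $\tau$ act on both spaces by adding $1$ to the subscripts.

Choose arbitrary vectors $c_m,\dots,c_{2m-1}\in W$, and put $c_d=0$ for all other $d\in\mathbb Z_{4m}$. Define a bilinear map $\beta:U\times U\to W$ by
$$\beta(e_i,e_j)=\tau^ic_{j-i}.$$
It commutes with $\tau$. Hence $U\times W\times\mathbb Z_{4m}$ is a group $R_c$ under the product
$$(x,w,h)(x',w',h')=\big(x+\tau^hx',\ w+\tau^hw'+\beta(x,\tau^hx'),\ h+h'\big).$$
Its order is $n=4m\,2^{5m}$.

Put $\alpha=(e_0,0,0)$, $\gamma=(0,0,1)$ and $\delta=(0,w_0,1)$. These elements generate $R_c$, and $\alpha$ is an involution. So
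$$X_c=\mathrm{Cay}\big(R_c,\{\alpha,\gamma^{\pm1},\delta^{\pm1}\}\big)$$
is connected of valency $5$. Its edges join $(x,w,h)$ to
$$(x+e_h,\ w+\beta(x,e_h),\ h),\qquad(x,w,h+1),\qquad(x,w+w_h,h+1).$$

**Claim.** $X_c$ is isomorphic to $X_0$, the graph obtained when every $c_d$ is zero.

*Proof of Claim.* For $k\in\mathbb Z_m$, cut the cycle $\mathbb Z_{4m}$ between $h$ and $h+1$ whenever $h\equiv k\pmod m$. This leaves four intervals of length $m$. Let $I(k,h)$ be the one containing $h$.

Write $x_I$ for the projection of $x\in U$ to the coordinates in $I$. Define $f(x,h)\in W$ by taking its $k$th coordinate to be the $k$th coordinate of $\beta(x,x_{I(k,h)})$.

We have $I(k,h+1)=I(k,h)$ unless $k\equiv h\pmod m$. Thus
$$f(x,h+1)-f(x,h)\in\{0,w_h\}.\tag{2}$$
Also $\beta(e_h,e_j)=0$ whenever $j\in I(k,h)$, since $j$ and $h$ are then at distance less than $m$. Expanding $\beta(x+e_h,\ x_{I(k,h)}+e_h)$ therefore gives
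$$f(x+e_h,h)=f(x,h)+\beta(x,e_h).\tag{3}$$

Consider the bijection $(x,w,h)\mapsto(x,\ w+f(x,h),\ h)$. By (3), it takes the edges of the first type in $X_c$ to those in $X_0$. By (2), it preserves the union of the other two types. This proves the claim.

There are $2^{m^2}$ choices of $c$. For $m\le d<2m$ we have $c_{-d}=0$, so the commutator of $\alpha$ and $\gamma^d\alpha\gamma^{-d}$ is $(0,c_d,0)$. Moreover $(0,w_k,0)=\gamma^k\delta\gamma^{-1-k}$. So $c$ is determined by the abstract group $R_c$ together with the triple $(\alpha,\gamma,\delta)$.

Consequently each isomorphism type occurs for at most $n^3$ choices of $c$. Since $\log n=(5+o(1))m$, the graph $X_0$ is a Cayley graph of at least
$$2^{m^2}/n^3=n^{(1/25-o(1))\log n}$$
non-isomorphic groups. ∎

## 10. The number of Cayley representations

The proof of Theorem 8.1 shows that, for any graph $X$ and group $R$ of order $n$, at most $n^{5\sqrt n}$ sets $S$ satisfy $\mathrm{Cay}(R,S)\cong X$. We end with some evidence that the true bound is much smaller.

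In *two-server private information retrieval*, two servers hold the same string of $k$ bits. A user must learn one chosen bit while neither server, on its own, learns anything about the choice.

**Proposition 10.1.** Suppose that $n\ge2$ and at least $n^k$ sets $S\subseteq R$ satisfy $\mathrm{Cay}(R,S)\cong X$. Then there is such a protocol for $k$ bits with total communication $4\lceil\log n\rceil$.

*Proof.* By the Sauer–Shelah lemma, there are $s_1,\dots,s_k\in R$ such that every subset of $\{s_1,\dots,s_k\}$ is cut out by one of these sets $S$. The servers encode their string by such an $S$, together with a fixed isomorphism $\phi:\mathrm{Cay}(R,S)\to X$.

To learn bit $i$, the user chooses $g\in R$ uniformly, and sends $g$ to one server and $gs_i$ to the other. Each query is uniformly distributed. The servers reply with $\phi(g)$ and $\phi(gs_i)$, which are adjacent in $X$ precisely when $s_i\in S$. ∎

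Hence graphs with $2^{n^\varepsilon}$ inequivalent Cayley representations, for a fixed $\varepsilon>0$, would give protocols with communication $O(\log k)$. The bound of Dvir and Gopi [8] is $k^{o(1)}$, and even its recent improvement to $2^{O((\log\log k)^2)}$ in [26] is far larger than this.

**Question 3.** Does every graph on $n$ vertices have at most $2^{n^{o(1)}}$ inequivalent Cayley representations?
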